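# Locally conformally product manifolds are twisted torus suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a construction that produces all compact locally conformally product (LCP) manifolds, with no assumption on the characteristic group. We deduce which closed manifolds admit an LCP structure and which groups are their fundamental groups. In particular, every LCP manifold is finitely covered by a linear torus bundle. We also settle Flamencourt's question on the characteristic group: it is simply connected in dimension at most 5, and it need not be in any dimension at least 6. Finally, the fundamental group of an LCP manifold is never a Kähler group, and a closed $d$-manifold has at most $d-1$ LCP Lee classes.

## 1. Introduction

Let $M$ be a closed connected manifold, and let $\Gamma=\pi_1(M)$ act on the universal cover $\tilde M$. An *LCP structure* on $M$ is a non-flat Riemannian metric $h$ on $\tilde M$, with reducible holonomy, such that
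$$\gamma^*h=\rho(\gamma)^2h\qquad(\gamma\in\Gamma)$$
for a non-trivial homomorphism $\rho:\Gamma\to\mathbb R_{>0}$. Up to scaling, this is the same as a conformal structure on $M$ with a closed, non-exact, non-flat, reducible Weyl connection. The *Lee class* is $\log\rho\in H^1(M;\mathbb R)$.

Belgun and Moroianu [BM] conjectured that such structures do not exist. Matveev and Nikolayevsky [MN] found one on the mapping torus of a hyperbolic automorphism of $T^2$. Since then, the main problem of the subject has been to describe all of them (see [Fl] and [FZ2, §1.4]).

### 1.1. Previous results

The basic result is due to Kourganoff [K, Theorem 1.5 and Lemmas 4.1, 4.13, 4.18]; see also [Fl, §2]. We write $\mathrm{Sim}$ for the group of similarities.

**Theorem K.** *Let $(M,h)$ be an LCP manifold. Then $(\tilde M,h)=F_0\times(N,g_N)$, where $F_0\ne0$ is a Euclidean space and $N$ is irreducible of dimension at least 2, and $\Gamma\subset\mathrm{Sim}(F_0)\times\mathrm{Sim}(N)$. Let $P$ be the projection of $\Gamma$ to $\mathrm{Sim}(N)$, and let $\bar P_0$ be the identity component of its closure. Then $\bar P_0$ is an abelian Lie group of isometries. The group $\Gamma_0=\Gamma\cap(\mathrm{Sim}(F_0)\times\bar P_0)$ is a cocompact lattice in*
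$$A=F_0\times\bar P_0,$$
*where $F_0$ acts by translations.*

We call $F_0$ the *flat factor*. The group $A$ is the *characteristic group*, and it is normalised by $\Gamma$. The best results towards a classification were the following.

- Flamencourt [Fl] described the LCP manifolds **for which $A$ is simply connected**. They are quotients of a trivial principal $A$-bundle by automorphisms whose translation parts may depend on the base point. He noted that the form $\Gamma=\mathbb Z^n\rtimes\Omega$ suggested by the examples can fail. He asked whether $A$ is always simply connected [Fl, Remark 5.8].
- Del Barco and Moroianu [dBM2] answered yes for left-invariant structures on quotients of Lie groups by lattices (*Lie LCP manifolds*).
- Flamencourt and Zeghib obtained a torus fibration after replacing $N$ by its orthonormal frame bundle, which changes $M$ [FZ1]. They determined the possible monodromy groups, and described $\bar P_0$ in the case of symmetric spaces of non-compact type [FZ2].
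- Belgun, Flamencourt and Moroianu [BFM] showed that the conformal class of an LCP structure contains no Kähler metric.

### 1.2. The construction

Let $V$ be a real vector space with a lattice $L$, and let $Y$ be a simply connected manifold. Let a discrete group $\Omega$ act properly and cocompactly on $Y$, and by affine maps on the torus $V/L$. Assume that the diagonal action is free. We call the closed manifold
$$M=(V/L\times Y)/\Omega$$
a *suspension*. Its *monodromy* is the linear part $\ell:\Omega\to GL(L)$. Its fundamental group is an extension $1\to L\to\Gamma\to\Omega\to1$. An element $\gamma$ over $\omega\in\Omega$ acts on $\tilde M=V\times Y$ by
$$\gamma(u,y)=(\ell(\omega)u+b(\gamma),\ \omega y),\qquad b(\gamma)\in V.\tag{1}$$

*LCP data* on a suspension consist of the following.

1. A *conformal splitting*: an invariant decomposition $V=F\oplus S$ with a Euclidean norm on $F\neq0$, such that $\ell(\omega)|_F$ is a similarity of ratio $\rho(\omega)$, and $\rho\not\equiv1$.
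2. A *twist*: a smooth action $\psi$ of the vector group $F$ on $Y$ such that $\omega\psi_v\omega^{-1}=\psi_{\ell(\omega)v}$.
3. A Riemannian metric $g$ on $S\times Y$ that is invariant under the translations of $S$ and under $\psi$, and is multiplied by $\rho(\omega)^2$ under $(s,y)\mapsto(\ell(\omega)s,\omega y)$.

These data define a metric on $\tilde M$:
$$h=\Phi_*(|dv|^2+g),\qquad \Phi:F\times S\times Y\to V\times Y,\quad\Phi(v,s,y)=(v+s,\psi_vy).\tag{2}$$
The splitting is *reduced* if $F+L$ is dense in $V$ and $S\cap L=0$.

### 1.3. New results

**Theorem A (all LCP structures).** *Every metric (2) is an LCP structure. Conversely, every LCP manifold is isomorphic to a suspension with a metric (2), where the splitting is reduced and $F$ is the whole flat factor.*

**Theorem B (all LCP manifolds and groups).**

1. *A closed manifold admits an LCP structure if and only if it is diffeomorphic to a suspension whose monodromy is irreducible over $\mathbb Q$ and acts on some non-zero real subspace by similarities, not all isometries.*
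2. *Every LCP manifold has a finite cover $(T^n\times\tilde B)/\pi_1(B)$, where $B$ is a closed manifold, $n\ge2$, and $\pi_1(B)$ acts linearly on $T^n$. In particular, $\Gamma$ is virtually $\mathbb Z^n\rtimes\pi_1(B)$.*
3. *A finitely presented group is the fundamental group of an LCP manifold if and only if it acts on a Euclidean space by similarities, not all isometries, in such a way that some non-trivial finitely generated normal subgroup acts faithfully by translations.*

The data in Theorem A are not unique, and we do not decide when two sets of data give isomorphic structures. The base is essentially arbitrary: every closed manifold $B$ with $b_1(B)>0$ occurs, with $\ell:\pi_1(B)\to\mathbb Z\to SL_2(\mathbb Z)$.

**Theorem C (Flamencourt's question).**

1. *In every dimension $d\ge6$ there is an LCP manifold with characteristic group $\mathbb R^2\times T^2$. The closures of its flat leaves have dimensions 3 and 4. Moreover, the fundamental group of any LCP manifold is also the fundamental group of one whose characteristic group is not simply connected.*
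2. *The characteristic group is simply connected if $\dim M\le5$, or if $M$ is aspherical, or if $\mathrm{Sim}(\tilde M,h)$ is transitive.*
3. *On any $M$, the LCP structures with simply connected characteristic group are $C^\infty$-dense among those with a given Lee class.*

The last case of C(2) contains the simple connectivity theorem of [dBM2].

**Theorem D.**

1. *The fundamental group of an LCP manifold is not the fundamental group of a compact Kähler manifold.*
2. *The LCP structures on a closed $d$-manifold have at most $d-1$ distinct Lee classes. This is sharp for every $d\geq3$.*

Section 7 answers the two questions left open in [dBM2].

**Method.** Earlier work uses the orbits of $A$ as fibres. These can degenerate, so we use a smaller torus, whose lattice injects into the translations of $F_0$. A $\mathbb Q$-linear, discontinuous retraction then turns the affine action of $\Gamma$ on $F_0$ into an affine action on this torus, and $\tilde M$ splits. The flat factor need not be tangent to the new fibres, and the twist records the difference. The splitting is analogous to the Conner–Raymond theorem on homologically injective torus actions [CR].

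## 2. Three lemmas

Actions are smooth and lattices are cocompact. If $\Lambda$ is a lattice in a vector space $E$, we put $E_{\mathbb Q}=\mathbb Q\Lambda$. A subspace is *rational* if it is spanned by elements of $\Lambda$. By Kronecker's theorem, $F+\Lambda$ is dense in $E$ if and only if the subspace $F$ lies in no proper rational subspace.

A *cocycle* for a representation $\ell$ is a map $b$ with $b(\gamma\gamma')=b(\gamma)+\ell(\gamma)b(\gamma')$. Equivalently, $u\mapsto\ell(\gamma)u+b(\gamma)$ is an affine action.

**Lemma 1.** *Let a group $\Gamma$ act linearly on $E$, preserving a lattice $\Lambda$, and by linear similarities on a Euclidean space $F$. Let $\sigma:E\to F$ be an equivariant linear surjection. Assume that either*

*(a) $\sigma$ is injective on $\Lambda$, or*

*(b) $\sigma$ is a projection onto an invariant subspace $F\subset E$ that lies in no proper rational subspace.*

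*Then $E_{\mathbb Q}$ and $E$ are completely reducible over $\mathbb Q$ and $\mathbb R$ respectively. If $V\subset E$ is an invariant rational subspace and $\sigma$ is injective on $V_{\mathbb Q}$, there is an equivariant $\mathbb Q$-linear map $r:F\to V_{\mathbb Q}$ with $r\sigma=\mathrm{id}$ on $V_{\mathbb Q}$.*

*Proof.* Let $R\subset\mathrm{End}(E_{\mathbb Q})$ be the finite-dimensional $\mathbb Q$-algebra spanned by $\Gamma$. It acts on $F\cong E/\ker\sigma$, and we claim that this action is faithful. Suppose that $a\in R$ kills $F$. In case (a), $\sigma(aE_{\mathbb Q})=0$. In case (b), $\ker a$ is a rational subspace containing $F$. In both cases $a=0$.

Taking orthogonal complements, write $F$ as a sum of irreducible real representations $F_i$. The radical $J$ of $R$ is a nilpotent ideal. So $JF_i$ is a proper real subrepresentation of $F_i$, hence zero. Thus $J=0$. Therefore $R$ is semisimple, and so is $R\otimes_{\mathbb Q}\mathbb R$.

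Every injection of modules over a semisimple ring splits, whether or not the modules are finitely generated. Applying this to the injection of $R$-modules $\sigma:V_{\mathbb Q}\to F$ gives $r$. ∎

The next lemma is standard averaging.

**Lemma 2.** *Let a Lie group $H$ act properly and cocompactly on a manifold $X$.*

*(a) For every affine action of $H$ on a vector space $U$, there is a smooth equivariant map $X\to U$.*

*(b) For every continuous homomorphism $\rho:H\to\mathbb R_{>0}$, there is a Riemannian metric $g$ on $X$ with $k^*g=\rho(k)^2g$ for all $k\in H$.*

*Proof.* Fix a left Haar measure. Take a smooth, compactly supported function $\chi\ge0$ that is non-zero somewhere on each orbit. Dividing by an invariant function, we may assume $\int_H\chi(k^{-1}x)\,dk=1$ for all $x$. For (a), take $x\mapsto\int_H\chi(k^{-1}x)(k\cdot0)\,dk$. For (b), take $g=\int_H\rho(k)^2(k^{-1})^*(\chi g_0)\,dk$, where $g_0$ is any metric. ∎

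**Lemma 3.** *Let $M=\Gamma\backslash\tilde M$ be closed. Let $V$ be a vector group of diffeomorphisms of $\tilde M$, normalised by $\Gamma$, such that $L=\Gamma\cap V$ is a lattice in $V$. Write $\ell(\gamma)$ for conjugation by $\gamma$. Suppose that a smooth map $x:\tilde M\to V$ and a map $b:\Gamma\to V$ satisfy*
$$x(u\cdot m)=x(m)+u,\qquad x(\gamma m)=\ell(\gamma)x(m)+b(\gamma)$$
*for all $u\in V$ and $\gamma\in\Gamma$. Put $Y=x^{-1}(0)$ and $\bar\gamma(m)=(-b(\gamma))\cdot\gamma m$. Then $(u,y)\mapsto u\cdot y$ identifies $V\times Y$ with $\tilde M$, and $M$ with a suspension. Here $\Omega=\Gamma/L$ acts on $Y$ through the maps $\bar\gamma$.*

*Proof.* The map $x$ is a submersion, and $m\mapsto(x(m),(-x(m))\cdot m)$ is inverse to $(u,y)\mapsto u\cdot y$. In particular $Y$ is connected and simply connected. Each $\bar\gamma$ preserves $Y$, and
$$\gamma(u\cdot y)=(\ell(\gamma)u+b(\gamma))\cdot\bar\gamma y.$$
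For $\gamma\in L$ we have $b(\gamma)=\gamma$ and $\bar\gamma=\mathrm{id}$. So $\Gamma/L$ acts diagonally on $L\backslash\tilde M=V/L\times Y$, and this action is free, proper and cocompact. Since $V/L$ is compact, the action on $Y$ is proper and cocompact. ∎

## 3. Proof of Theorem A

### The construction gives LCP structures

Write $b=b_F+b_S$. From (1) and the definition of a twist,
$$\Phi^{-1}\gamma\,\Phi(v,s,y)=\big(\ell(\omega)v+b_F(\gamma),\ \ \ell(\omega)s+b_S(\gamma),\ \ \psi_{-b_F(\gamma)}\,\omega y\big).\tag{3}$$
This is a similarity of $|dv|^2+g$ of ratio $\rho(\omega)$. The metric is a product, and $\dim Y>0$ because $\Omega$ is infinite. So the holonomy is reducible.

It remains to show that $h$ is not flat. By Fried's theorem [Fr], a closed manifold with a flat similarity structure is finitely covered by a torus or by $S^1\times S^{d-1}$. So if $h$ were flat, $\Gamma$ would have an abelian subgroup $\Gamma'$ of finite index. This subgroup would centralise the lattice $L\cap\Gamma'$, hence act trivially on $V$ by conjugation. That contradicts $\rho\not\equiv1$.

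### Every LCP structure arises in this way

We use the notation of Theorem K. Let $E=F_0\oplus\mathfrak p$ be the Lie algebra of $A=F_0\times\bar P_0$, and let $\sigma:E\to F_0$ be the projection. Conjugation gives a representation $\ell$ of $\Gamma$ on $E$. It preserves $F_0$, $\mathfrak p$ and the lattice $\Lambda=\exp^{-1}(\Gamma_0)$.

Since $\bar P_0$ is open in $\bar P$, the group $P\cap\bar P_0$ is dense in $\bar P_0$. Hence $F_0\Gamma_0$ is dense in $A$, and $F_0+\Lambda$ is dense in $E$. So Lemma 1(b) applies.

**Step 1: the torus.** Let $W$ be the real span of $\Lambda\cap\mathfrak p$. It is rational and invariant, so by Lemma 1 it has a rational invariant complement $V$. Let $\kappa:E\to V$ be the projection along $W$, and put
$$L=\Lambda\cap V,\qquad F=\kappa(F_0),\qquad S=\kappa(\mathfrak p)=V\cap\mathfrak p .$$
Since $W\subset\mathfrak p$, we have $\sigma\kappa=\sigma$. Thus $\kappa:F_0\to F$ and $\sigma:F\to F_0$ are inverse equivariant isomorphisms, and $V=F\oplus S$. We transport the norm of $F_0$ to $F$.

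The splitting is reduced. Indeed, $S\cap L\subset V\cap W=0$. Also, if $F$ lay in a proper rational subspace $V'\subset V$, then $F_0$ would lie in the proper rational subspace $V'\oplus W$ of $E$.

The kernel of $\exp:E\to A$ lies in $\Lambda\cap\mathfrak p\subset W$. Hence $A=V\times\exp W$, the map $\kappa$ descends to the projection $A\to V$, and $\Gamma\cap V=L$.

**Step 2: the cocycle.** Let $H=A\Gamma$, regarded as a Lie group with identity component $A$. Since $A/\Gamma_0$ is compact, $H=\Gamma C$ for a compact set $C\subset A$. Therefore $H$ acts properly and cocompactly on $\tilde M$. Extend $\ell$ to $H$ by letting $A$ act trivially.

The group $H$ acts affinely on $F_0$. The translation part is a cocycle $\tau:H\to F_0$, and $\tau(\exp e)=\sigma(e)$.

The map $\sigma$ is injective on $V_{\mathbb Q}$, because $S\cap L=0$. Let $r:F_0\to V_{\mathbb Q}$ be given by Lemma 1. Then
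$$\beta=r\circ\tau|_\Gamma:\Gamma\to V_{\mathbb Q}$$
is a cocycle. For $e\in\Lambda$ we have $\kappa e\in V_{\mathbb Q}$, so
$$\beta(\exp e)=r\sigma(e)=r\sigma(\kappa e)=\kappa e.$$
Thus $\beta=\kappa$ on $\Gamma\cap A=\Gamma_0$. It follows that
$$\beta(a\gamma)=\kappa(a)+\beta(\gamma)\qquad(a\in A,\ \gamma\in\Gamma)\tag{4}$$
is a well-defined extension of $\beta$ to $H$. It is a cocycle because $\kappa$ is equivariant. It is smooth on each component $A\gamma$, since $r$ was used only on the discrete group $\Gamma$.

**Step 3: the splitting of $\tilde M$.** The $S$-component $\beta_S$ of $\beta$ defines an affine action of $H$ on $S$. Lemma 2(a) gives a smooth equivariant map $x_S:\tilde M\to S$. Put
$$x=\kappa\circ\mathrm{pr}_{F_0}+x_S:\tilde M\to F\oplus S,\qquad b=\kappa\circ\tau+\beta_S .$$
Then $x(km)=\ell(k)x(m)+b(k)$ for all $k\in H$. The $F$-component of $\kappa e$ is $\kappa\sigma e$, so $b=\kappa$ on $A$.

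Lemma 3 now identifies $\tilde M$ with $V\times Y$, where $Y=x^{-1}(0)$, and identifies $M$ with a suspension. Since $b$ vanishes on $\exp W$, this group preserves $Y$ and acts only on the second factor.

**Step 4: the twist and the metric.** For $v\in F$, put $\phi(v)=\sigma(v)-v$. The map $\phi$ is linear and equivariant, and it takes values in $\ker\kappa=W$. Hence $\psi_v=\exp\phi(v)|_Y$ is a twist.

The submanifold $\{0\}\times N$ equals $x^{-1}(S)=S\times Y$. Let $g$ be its metric $g_N$. It is invariant under $S$ and $\psi$, because these act through $\bar P_0$. The map $(s,y)\mapsto(\ell(\gamma)s,\bar\gamma y)$ is the restriction of $\bar\gamma=\exp(-b(\gamma))\gamma$, which is a similarity of ratio $\rho(\gamma)$. So we have LCP data.

Finally, the point $(\sigma(v),\exp(s)y)\in F_0\times N$ is
$$\exp(v+\phi(v))\exp(s)\,y=\exp(v+s)\,\psi_vy .$$
Its coordinates in $V\times Y$ are $\Phi(v,s,y)$. Therefore $\Phi^*h=|dv|^2+g$. ∎

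## 4. Proof of Theorem B

**Proposition 4.** *Given an LCP structure with ratio homomorphism $\rho$, there are $V_1,L_1,x_1,b_1$ as in Lemma 3 with the following properties:*

- *$\mathbb QL_1$ is an irreducible $\mathbb Q\Gamma$-module;*
- *$b_1$ is a cocycle with values in $\mathbb QL_1$, equal to the identity on $L_1$;*
- *$\Gamma$ acts on a non-zero subspace of $V_1$ by similarities of ratio $\rho$.*

*Proof.* In the notation of §3, take an irreducible rational summand $V_1$ of $V$, and a rational equivariant projection $\kappa_1:V\to V_1$. Put $b_1=\kappa_1\circ\beta$, with $\beta$ as in (4). This cocycle on $H$ is rational on $\Gamma$ and is the identity on $V_1$. Lemma 2(a) provides $x_1$.

The subspace $\kappa_1(F)$ is non-zero, because $F$ lies in no proper rational subspace. It is equivariantly isomorphic to the orthogonal complement of $F\cap\ker\kappa_1$ in $F$. ∎

**Proof of B(1).** Necessity follows from Proposition 4 and Lemma 3.

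Conversely, let $F\subset V$ be the given subspace. Since $V_{\mathbb Q}$ is irreducible, $V$ is completely reducible. So $F$ has an invariant complement $S$. Take the trivial twist, and obtain $g$ from Lemma 2(b), applied to $S\rtimes\Omega$ acting on $S\times Y$. Then apply Theorem A.

**Proof of B(2).** Use the suspension given by Proposition 4. Its monodromy is infinite, so $n=\dim V_1\geq2$. Since $\Gamma$ is finitely generated, $b_1(\Gamma)\subset\frac1kL_1$ for some integer $k$. Hence the origin of $V_1/L_1$ has a finite $\Omega$-orbit.

Its stabiliser $\Omega'$ has finite index and acts linearly on the torus. It also acts freely on $\{0\}\times Y$, because the diagonal action is free. Take $B=Y/\Omega'$.

**Proof of B(3).** For necessity, use the action on $F_0$ and the subgroup $L$ of §3.

Conversely, let $\Gamma$ act on a Euclidean space $F_0$ as stated. Let $\tau$ be the translation cocycle, and let $L\cong\mathbb Z^n$ be the normal subgroup. Put $V=L\otimes\mathbb R$, and extend $\tau|_L$ to an equivariant linear map $\sigma:V\to F_0$. After passing to the induced action on $F_0/\sigma(V)^\perp$, we may assume that $\sigma$ is onto.

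By Lemma 1(a), $S=\ker\sigma$ has an invariant complement $F\cong F_0$. The same lemma gives a cocycle $r\circ\tau:\Gamma\to V$ that is the identity on $L$. Thus $\Gamma$ acts affinely on $V$, and $\Omega=\Gamma/L$ acts affinely on $V/L$.

The group $\Omega$ is finitely presented, so it is the fundamental group of a closed 4-manifold $B$. The suspension with $Y=\tilde B$ has fundamental group $\Gamma$ and a conformal splitting. As in the proof of B(1), it has an LCP structure. ∎

## 5. Proof of Theorem C

### 5.1. Counterexamples

Let $B$ be a compact connected manifold with boundary. Let $\Omega=\pi_1(B)$ act affinely on an $n$-torus $V/L$, with a conformal splitting $V=F\oplus S$ such that $F+L$ is dense. Suppose that each component $\Sigma$ of $\partial\tilde B$ is assigned a primitive vector $e_\Sigma\in L$, so that
$$e_{\omega\Sigma}=\ell(\omega)e_\Sigma,\qquad\text{and the vectors }e_\Sigma\text{ generate }L.\tag{5}$$
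We construct an LCP manifold of dimension $2n+\dim B$ with characteristic group $\mathbb R^n\times T^n$.

**The manifold $Y$.** Let $T$ be a second copy of $V/L$, on which $\Omega$ acts linearly by $\ell$. Form $Y$ from $\tilde B\times T$ by collapsing, over each $\Sigma$, the orbits of the circle $\mathbb Re_\Sigma/\mathbb Ze_\Sigma$. This is the smooth form of the cut construction [Le].

Explicitly, lift a collar of $\partial B$ to collars $\Sigma\times[0,1)$. Let $\mathbb D\subset\mathbb C$ be the open unit disc. Let $Q_\Sigma$ be the quotient of $T\times\mathbb D$ by the free circle action
$$(t,z)\mapsto(t+\theta e_\Sigma,\ e^{-2\pi i\theta}z).$$
Glue $\Sigma\times Q_\Sigma$ to $\operatorname{int}\tilde B\times T$ by the map $(a,\varepsilon,t)\mapsto(a,[t,\varepsilon])$, defined on $\Sigma\times(0,1)\times T$.

By (5), the action of $T\rtimes\Omega$ on $\operatorname{int}\tilde B\times T$ extends smoothly to $Y$, with $\omega(a,[t,z])=(\omega a,[\ell(\omega)t,z])$. The projection $Y\to\tilde B$ is proper and equivariant. So $\Omega$ acts freely, properly and cocompactly on $Y$.

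The complement of $\operatorname{int}\tilde B\times T$ in $Y$ is a submanifold of codimension 2. Hence $L=\pi_1(T)\to\pi_1(Y)$ is onto. Each $e_\Sigma$ bounds a disc in $Q_\Sigma$, so $Y$ is simply connected by (5). We obtain a suspension $M=(V/L\times Y)/\Omega$.

**The twist.** Let $L^*\subset V^*$ be the dual lattice. The restriction map $L^*\to F^*$ is injective, because $F+L$ is dense. So all but countably many $c\in\mathbb R$ satisfy
$$\eta,\xi\in L^*,\quad\eta|_F+c\,\xi|_F=0\quad\Longrightarrow\quad\eta=\xi=0.\tag{6}$$
Condition (6) says that $\{(v,cv):v\in F\}$ is dense in $V/L\times T$. Fix such a $c$, and let $\psi_v$ be the action of the element $cv \bmod L$ of $T$. This is a twist.

**The metric.** The group $H'=(S\times T)\rtimes\Omega$ acts effectively, properly and cocompactly on $N=S\times Y$. Lemma 2(b) gives a metric $g$ that is invariant under $S\times T$ and is scaled by $\rho^2$ under $\Omega$.

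We modify $g$ to make it irreducible. Take a small ball $D\subset\operatorname{int}B$, and a lift $\tilde D$ with coordinates $u_i$, where $u_1>0$. On $S\times T\times\tilde D$ consider the hyperbolic metric
$$u_1^{-2}(|ds|^2+|dt|^2+|du|^2).$$
Extend it to the preimage of $D$ in $N$ so that $\Omega$ scales it by $\rho^2$. Interpolate between this metric and $g$ using a bump function on $B$, supported in $D$ and equal to 1 on a smaller ball.

The new metric has the same equivariance, and it has curvature $-1$ on an open set. Its holonomy is therefore $SO(\dim N)$. So (2) is an LCP structure on $M$ whose flat factor is exactly $F$.

**The characteristic group.** Since $H'$ acts properly and effectively, it is a closed subgroup of $\mathrm{Sim}(N)$. By (3), it contains $P$, and $P$ contains the elements
$$(u_S,\,-c\,u_F)\in S\times T,\qquad u=u_F+u_S\in L.$$
We claim that these elements are dense in $S\times T$. A character of $S\times T$ is a pair $(\alpha,\xi)\in S^*\times L^*$. If it is trivial on all of them, then the linear form $\eta(u)=\alpha(u_S)-c\,\xi(u_F)$ belongs to $L^*$. By (6), $\eta=\xi=0$, and then $\alpha=0$. This proves the claim.

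Consequently
$$\bar P_0=S\times T,\qquad A\cong\mathbb R^n\times T^n .$$

In $V/L\times Y$, the flat leaves are the orbits of $\{(v,cv):v\in F\}$. By (6), their closures in $M$ are the fibres of $M\to B$. These have dimension $2n$ over $\operatorname{int}B$, and $2n-1$ over $\partial B$.

**Proof of C(1).** Let $B$ be a 2-torus with an open disc removed, so that $\Omega$ is free on two generators $a,a'$. Let $L=\mathbb Z^2$, with the linear action
$$\ell(a)=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\ell(a')=1 .$$
Let $F$ and $S$ be the two eigenlines. Both are irrational.

The group $\Omega$ is transitive on the components of $\partial\tilde B$. The stabiliser of a component $\Sigma_0$ is generated by a commutator, so it lies in $\ker\ell$. Thus $e_{\omega\Sigma_0}=\ell(\omega)(1,0)$ is well defined. These vectors include $(1,0)$ and $(2,1)$, so (5) holds.

This gives a 6-manifold with $A\cong\mathbb R^2\times T^2$. Replacing $B$ by $B\times T^{d-6}$ gives every dimension $d\geq6$.

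Now let $\Gamma$ be the fundamental group of any LCP manifold. Take $V,L,F,S$ and the affine action of $\Omega=\Gamma/L$ from Theorem A. Let $B$ be a closed 4-manifold with fundamental group $\Omega$, with $n$ open balls removed.

Then $\Omega$ acts freely on the components of $\partial\tilde B$, with $n$ orbits. Assign a basis of $L$ to representatives of these orbits, and extend equivariantly to obtain (5). The resulting LCP manifold has fundamental group $\Gamma$ and $A\cong\mathbb R^n\times T^n$. ∎

### 5.2. Proof of C(2)

We return to the notation of §3. Suppose that the maximal compact subgroup $T$ of $A$ is a non-trivial torus. It is normalised by $\Gamma$, and its Lie algebra $\mathfrak t$ lies in $W$.

Fix $\gamma\in\Gamma$ with $\rho(\gamma)\ne1$. For $k\geq1$, the image of $\ell(\gamma^k)-1$ is a rational subspace containing $F_0$, so it is all of $E$. Therefore
$$\ell(\gamma^k)-1\ \text{ is invertible on every invariant subspace of }E.\tag{7}$$
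In particular, no positive power of $\gamma$ centralises $T$. We derive a contradiction in each of the three cases.

**Dimension at most 5.** By (7), there is no invariant rational line in $E$. So $\dim T\ge2$ and $\dim V\ge2$, which gives $\dim A\ge4$. The action of $A$ is proper and effective, and $A$ is abelian, so its principal orbits are free.

Lemma 2(a) gives an $A$-invariant function $f$ on $\tilde M$ with $f\circ\gamma=f+\log\rho(\gamma)$. Hence no positive power of $\gamma$ preserves an $A$-orbit. In particular $A$ is not transitive, so the action has cohomogeneity one.

By the slice theorem, $\tilde M/A$ is a connected 1-manifold whose boundary points are the non-principal orbits. There are at most two of these and $\gamma$ permutes them, so there are none. Thus $\tilde M$ is a principal $A$-bundle over a 1-manifold. Then $\pi_1(A)$ injects into $\pi_1(\tilde M)=1$, a contradiction.

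**The aspherical case.** Let $d=\dim M$. For a prime $p$, let $T[p]$ be the $p$-torsion subgroup of $T$. By Smith theory [Br, Chapter III], a finite $p$-group acting on a contractible manifold has a non-empty connected fixed set. Let $Z$ be the fixed set of $T[p]$ in $\tilde M$.

The representation of $T[p]$ on $T_m\tilde M\otimes\mathbb C$ is faithful, and its isomorphism class does not depend on $m\in Z$. Since $\gamma$ preserves $Z$, it permutes the characters occurring in this representation. There are at most $d$ of them, so $\gamma^{d!}$ centralises $T[p]$. This holds for every $p$, and the union of the groups $T[p]$ is dense in $T$. So $\gamma^{d!}$ centralises $T$, a contradiction.

**The homogeneous case.** Suppose that the Lie group $G=\mathrm{Sim}(\tilde M,h)$ is transitive. No similarity $f$ of ratio $\lambda<1$ has a fixed point. Otherwise $f^km$ would converge for every $m$, and the identity $|\mathrm{Rm}|(f^km)=\lambda^{-2k}|\mathrm{Rm}|(m)$ would force $h$ to be flat.

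So the stabilisers in $G$ consist of isometries, and they are compact. The identity component $G^0$ is also transitive, so it has finite index in $G$.

Replacing $\gamma$ by a power, we may assume that $\gamma\in G^0$ and that $\gamma$ fixes each of the finitely many weights of $T$ on $\mathfrak g\otimes\mathbb C$. By (7), all these weights are zero. Thus $T$ is central in $G^0$, so it commutes with $\gamma$, a contradiction. ∎

### 5.3. Proof of C(3)

Write $h$ in the form (2), as in §3. Let $h_0$ be the LCP structure on $M$ given by the same data, but with the trivial twist. It has the same Lee class, and $(\tilde M,h_0)$ is again isometric to $F\times N$.

By (3), the group $P$ of $h_0$ lies in the image of $S\rtimes\Omega$ in $\mathrm{Sim}(N)$. Since $S\rtimes\Omega$ acts properly, this image is closed and has identity component $S$. So the characteristic group of $h_0$ is a vector group.

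We show that $h_0$ can be made arbitrarily close to $h$. Put $\Pi=1-\kappa:E\to W$. By Step 4, $h_0=\Xi^*h$, where
$$\Xi(v_0,m)=(v_0,\ \exp(\Pi v_0)\,m)\qquad\text{on }F_0\times N.$$
So $h_0\to h$ smoothly on compact sets as $\Pi|_{F_0}\to0$.

In Step 1 we may take $V=\ker\Pi$ for any rational equivariant projection $\Pi:E\to W$. The real equivariant projections form an affine space defined by rational linear equations, so the rational ones are dense in it. One of the real projections kills $F_0$: compose $E\to\mathfrak p$ with an equivariant projection $\mathfrak p\to W$, which exists by Lemma 1. Hence $\Pi|_{F_0}$ can be made arbitrarily small. ∎

## 6. Proof of Theorem D

### Kähler groups

Take $L$, $\Omega$ and $F$ from Theorem A. For $t>0$, let $F_t$ be $F\otimes\mathbb C$ with the action $\rho^{t-1}\ell$. This is $\rho^t$ times a fixed unitary representation. Since $L$ acts trivially on $F_t$, there is an exact sequence
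$$0\to H^1(\Omega,F_t)\to H^1(\Gamma,F_t)\to\mathrm{Hom}_\Omega(L,F_t).$$

If the last term is non-zero, then every $\ell(\omega)$ has an eigenvalue of modulus $\rho(\omega)^t$ on $V$. This happens for only finitely many $t$. For $t=1$ the last map is non-zero, because the cocycle $b_F$ does not vanish on $L$.

The function $t\mapsto\dim H^1(\Omega,F_t)$ is upper semicontinuous. Indeed, the cocycles are the solutions of a finite linear system depending continuously on $t$, and the coboundaries form a space of constant dimension $\dim F$. So for $t\ne1$ close to 1,
$$\dim H^1(\Gamma,F_t)=\dim H^1(\Omega,F_t)\le\dim H^1(\Omega,F_1)<\dim H^1(\Gamma,F_1).\tag{8}$$

Suppose that $\Gamma=\pi_1(X)$ with $X$ compact Kähler. By Hodge theory, the local system $F_t$ is given by a connection $\nabla+t(\alpha+\bar\alpha)$. Here $\nabla$ is flat and unitary, $\alpha$ is a holomorphic 1-form, and neither depends on $t$. This is a harmonic bundle with Higgs field $t\alpha\cdot\mathrm{id}$.

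By Simpson [Si, §2], the de Rham cohomology of a harmonic bundle on a compact Kähler manifold is isomorphic to its Dolbeault cohomology. Here the latter is the cohomology of the operator $\nabla^{0,1}+t\alpha\wedge$. Multiplication by $t^p$ on $(p,q)$-forms conjugates the operator for the parameter 1 to the operator for $t$. So the dimension of $H^1(\Gamma,F_t)=H^1(X,F_t)$ is independent of $t>0$. This contradicts (8). ∎

### Lee classes

Take finitely many LCP structures on $M$, and apply Proposition 4 to each. Among the resulting irreducible $\mathbb Q\Gamma$-modules, choose representatives $\mathbb QL_1,\dots,\mathbb QL_k$ of the isomorphism classes. Let $V_i$ and $b_i$ be the corresponding vector groups and cocycles, and put $n=\sum\dim V_i$.

Each ratio homomorphism has the form $|\det\ell|_U|^{1/\dim U}$ for an irreducible real summand $U$ of some $V_i$. So there are at most $n$ distinct Lee classes among our structures. It suffices to prove that $n\le d-1$.

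For $i\neq j$, the normal subgroups $L_i$ and $L_j$ intersect trivially, since the modules are irreducible and not isomorphic. So they commute. Let $\Delta$ be the centraliser of $L_1\cdots L_k$ in $\Gamma$. It is normal, has infinite index, contains each $L_i$, and commutes with each $V_i$.

Thus each torus $V_i/L_i$ acts on the non-compact connected $d$-manifold $\hat M=\Delta\backslash\tilde M$. Fix $m_0\in\hat M$ and define
$$f:\prod_iV_i/L_i\to\hat M,\qquad f(u_1,\dots,u_k)=u_1\cdots u_k\,m_0 .$$
On the fundamental group of the $i$-th factor, $f$ induces the inclusion $L_i\subset\Delta$.

By the cocycle identity, $b_i|_\Delta:\Delta\to\mathbb QL_i$ is a homomorphism, and it is equivariant for conjugation by $\Gamma$. It is the identity on $L_i$. By Schur's lemma it vanishes on $L_j$ for $j\ne i$. Hence $f^*$ is onto on $H^1(\,\cdot\,;\mathbb Q)$.

The cohomology of a torus is generated in degree one, so $H^n(\hat M;\mathbb Q)\ne0$. Since $\hat M$ is non-compact, $n\le d-1$.

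For sharpness, take a totally positive algebraic unit $\lambda$ of degree $d-1$. Form the mapping torus of multiplication by $\lambda$ on $(\mathbb Z[\lambda]\otimes\mathbb R)/\mathbb Z[\lambda]$. Each of the $d-1$ eigenlines gives an LCP structure, as in the proof of B(1). Their Lee classes are distinct. ∎

## 7. The two questions of del Barco and Moroianu

The introduction of [dBM2] asks whether the characteristic group of a Lie LCP manifold $\Gamma\backslash G$ lies in the nilradical of $G$, and whether it is independent of $\Gamma$.

**Proposition 5.** *The characteristic group of a Lie LCP manifold lies in the nilradical of $G$. It can depend on $\Gamma$, even when $G$ and $h$ are fixed.*

*Proof.* By [dBM2, Theorem 5.1], $A$ is a subgroup of the radical of $G$. Let $\mathfrak r$ be the Lie algebra of the radical, and take $\gamma$ with $\rho(\gamma)\neq1$. By (7),
$$E=(\mathrm{Ad}\,\gamma-1)E\subset[\mathfrak g,\mathfrak r].$$
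The ideal $[\mathfrak g,\mathfrak r]$ lies in the nilradical, which proves the first statement.

For the second, let $G=\mathbb R^4\rtimes\mathbb R$, where $t$ acts by $\mathrm{diag}(e^t,e^t,e^{-t},e^{-t})$. Put
$$h=dx_1^2+(dx_2+e^{2t}dx_3)^2+e^{4t}(dx_3^2+dx_4^2)+e^{2t}dt^2 .$$
Then $e^{-2t}h$ is left-invariant.

Let $L_0\subset\mathbb R^2$ be a lattice preserved by $\mathrm{diag}(\lambda,\lambda^{-1})$, with $\lambda>1$. Place one copy of it in $\langle e_1,e_3\rangle$ and one in $\langle e_2,e_4\rangle$. Let $L^c$ be the image of their sum under the linear map that sends $e_1$ to $e_1-ce_2$ and fixes the other basis vectors. Then $\Gamma^c=L^c\rtimes\mathbb Z\log\lambda$ is a lattice in $G$. By Theorem A, $h$ is an LCP structure on $\Gamma^c\backslash G$.

We determine the flat factor. By [dBM1] (see [dBM2, §2.1]), it corresponds to an ideal $\mathfrak u\subset\ker dt$ such that $\mathfrak u^\perp$ is a subalgebra and $\mathrm{ad}\,\partial_t-1$ is skew-symmetric on $\mathfrak u$. So $\mathbb Re_1\subset\mathfrak u\subset\langle e_1,e_2\rangle$. The space $\langle e_1,e_2\rangle^\perp=\langle e_3-e_2,e_4,\partial_t\rangle$ is not a subalgebra. Hence $\mathfrak u=\mathbb Re_1$.

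The characteristic group is therefore the identity component of the closure of $\mathbb Re_1+L^c$. For $c=0$ this is $\langle e_1,e_3\rangle$. For all but countably many $c$ it is $\mathbb R^4$, by the argument for (6). ∎
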